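\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[2]{\langle #1,\,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Twisted rabbits and half twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Bartholdi and Nekrashevych
  which reads the Thurston class of the ``rabbit'' polynomial, twisted
  $m$ times about its ears, from the 4-adic digits of $m$.

  Using half twists, we label each map involved by a pair of integers,
  and deduce the theorem from two rules on these pairs. Only elementary
  topology of the plane is needed.
\end{abstract}
\maketitle
\tableofcontents

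\section{Introduction}

The critical point of $z^2+c$ has exact period $3$ for three values of
$c$. They give the ``rabbit'' $f_R$, with $c\approx-0.1226+0.7449i$; its
complex conjugate, the ``corabbit'' $f_C$; and the ``airplane'' $f_A$,
with $c$ real and close to $-1.7549$.

In the plane of the rabbit, let $T$ be the left-handed Dehn twist about
the boundary of a thin neighbourhood of the segment $[c,c^2+c]$.
J.~Hubbard asked which of the three polynomials is equivalent to
$T^mf_R$. L.~Bartholdi and V.~Nekrashevych found the
answer~\cite[Theorem~4.7]{BN}, and our purpose is to prove it more simply
(Theorem~\ref{th:main}):
\begin{quote}
  If a digit $1$ or $2$ occurs in the 4-adic expansion of $m\in\Z$, then
  $T^mf_R$ is equivalent to $f_A$. If only the digits $0$ and $3$ occur,
  then $T^mf_R$ is equivalent to $f_R$ when $m\ge0$, and to $f_C$ when
  $m<0$.
\end{quote}
The expansion of a negative integer is infinite; for instance,
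$-4=\ldots3330$.

\subsection{Thurston equivalence}
Let $f,g$ be branched coverings of $\C$, marked by finite
forward-invariant sets $P_f,P_g$ which contain their critical values. They
are \emph{equivalent} if $\phi_0f=g\phi_1$ for two homeomorphisms
$\phi_0,\phi_1$ of $\C$ which carry $P_f$ onto $P_g$ and are isotopic
relative to $P_f$. The maps in Hubbard's question are marked by their
critical cycle.

The proof in~\cite{BN} has two steps. Pure mapping classes are first
lifted through $f_R$, in one calculation for each residue of $m$ modulo
$4$; this reduces the question to $m=\pm1$. These two cases are then
recognised by their iterated monodromy groups. Belk, Lanier, Margalit and
Winarski~\cite[Section~5.1]{BLMW} gave a geometric proof on the same plan,
in which the remaining cases are recognised by their Hubbard trees. It was
extended to higher degrees in~\cite{LW,MW}.

In the proof below, one calculation covers all four residues, and it ends
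at the three polynomials themselves. We therefore need no invariant to
recognise a map. Iterated monodromy groups, Hubbard trees and Thurston's
theorem~\cite{DH} are not used.

\subsection{Sketch of the method}
We allow mapping classes to permute the marked points. The rabbit can then
be written as a mapping class composed with the angle-doubling map $q$,
marked at its fixed points $0,1,2$; so can the corabbit and the airplane.
The half twists $a,b$ about $[0,1]$ and $[1,2]$ satisfy, up to isotopy,
\[bq=qb,\qquad a^4q=qa^2.\]
Let $s(z)=2-z$, and let $\cl xy$ be the equivalence class of $a^xsa^yq$.
The two relations become
\[\cl{x}{y+4}=\cl{x+2}{y},\qquad \cl xy=\cl yx\ \text{ if }|y|\le1.\]
The twisted rabbit $T^mf_R$ lies in $\cl0{2m+1}$, and these rules either
turn it into the airplane or delete the last digit of $m$.

Several ingredients come from earlier work. The idea of lifting a mapping
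class through the covering and conjugating it back is from~\cite{BN}, as
is the resulting recursion on $m$. Lemma~\ref{l:arc} is an elementary form
of the ``Alexander method'' of~\cite{BLMW}; see
also~\cite[Theorem~7.8]{BFH}. Non-pure mapping classes act on coverings
in~\cite{BLMW,origami}, and a reduction involving two exponents, for full
twists, appears in~\cite[Lemma~3.2]{MW}. What we add is the factorisation
through $q$ and the two rules which it yields.

\subsection{Outline of the paper}
Section~\ref{se:cov} introduces the half twists and the map $q$.
Section~\ref{se:tr} proves the two rules, finds the pairs which represent
the three polynomials, and deduces the theorem. The further results
of~\cite{BN}, on other twists and on preperiodic polynomials, are not
treated here.

\subsection{A remark on notation}
Maps are composed from right to left. The opposite order is used
in~\cite{BN}; this does not affect the theorem, since $T^mf_R$ and
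$f_RT^m$ are conjugate. Homeomorphisms and coverings preserve orientation.
A Dehn twist is \emph{left-handed} if it makes arcs turn left as they
cross the curve; equivalently, it rotates the enclosed disc clockwise
through a full turn.

\section{Quadratic coverings with three marked points}\label{se:cov}

\subsection{The mapping class group}
Put $P=\{0,1,2\}$, and let $G$ be the group of homeomorphisms of $\C$
which preserve the set $P$, modulo isotopy relative to $P$. Isotopies of
arcs will also be ambient and relative to $P$. Let $L$ be the segment
$[0,2]$, oriented from $0$ to $2$, and let $J$ be the upper semicircle
from $2$ to $0$. The arcs $[0,1]$, $[1,2]$, $J$ are the sides, in
counterclockwise order, of the \emph{standard triangle}.

We use two classical facts. By the Schoenflies theorem, every Jordan curve
with three vertices, listed counterclockwise, is carried to the standard
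triangle by a homeomorphism of $\C$ which sends the vertices to $0,1,2$.
By the Alexander trick~\cite[Section~2.2]{FM}, a homeomorphism of a closed
disc with at most one marked point, fixing that point and the boundary
pointwise, is isotopic to the identity relative to them. Applying this to
the sphere cut open along $L$, we see that a homeomorphism of $\C$ which
fixes $L$ pointwise is trivial in $G$. An element $h\in G$ is thus
determined by the isotopy class of the oriented arc $h(L)$.

Let $a,b\in G$ be the clockwise half twists about $[0,1]$ and $[1,2]$, so
that $a^2$ and $b^2$ are left-handed Dehn twists. Let $s(z)=2-z$, and let
$r\in G$ send each side of the standard triangle to the next one.

\begin{lemma}\label{l:group}
  In $G$ we have $s^2=1$, $r=bs=sa$, and $a^\eps sa^\eps=b^{-\eps}$ for
  $\eps=\pm1$.
\end{lemma}

\begin{proof}
  The involution $s$ exchanges $[0,1]$ and $[1,2]$, so $bs=sa$. The arc
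  $s(L)$ runs from $2$ through $1$ to $0$. The half twist $b$ reverses
  $[1,2]$ and moves $1$ to $2$ through the upper half-plane, dragging
  $[0,1]$ to $J$. Hence $bs(L)$ is isotopic to $[1,2]$ followed by $J$,
  which is $r(L)$. This gives $r=bs$.

  Since $r^3$ preserves $L$, we have $(sa)^3=1$, that is,
  $asa=sa^{-1}s=b^{-1}$. Taking inverses gives the case $\eps=-1$.
\end{proof}

\subsection{Homotopy in terms of an arc}
Let $\F$ be the set of degree-two branched coverings of $\C$ which permute
$P$ and have their critical point in $P$. They are all marked by $P$.
Write $f\simeq g$ if $f=gk$ for a homeomorphism $k$ which is trivial in
$G$. An isotopy relative to $P$ lifts through any $f\in\F$ to an isotopy
relative to $f^{-1}(P)\supset P$, so $kf\simeq f$ for such $k$ as well.
Therefore $G$ acts on $\F/{\simeq}$ by composition on both sides. For
$h\in G$ the maps $hf$ and $fh$ are conjugate, hence equivalent.

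Our reference point in $\F$ is the map
\[q(\rho e^{i\theta})=\rho e^{2i\theta}\qquad(\rho\ge0).\]
Its critical point is $0$, and it fixes $L$ pointwise.

\begin{lemma}\label{l:arc}
  Suppose that $f\in\F$ has critical point $0$ and is injective on $L$. If
  $h\in G$ and the oriented arcs $f(L)$ and $h(L)$ are isotopic, then
  $f\simeq hq$.
\end{lemma}

\begin{proof}
  Represent $h$ by a homeomorphism which agrees with $f$ on $L$. Both
  $h^{-1}f$ and $q$ are double coverings of $\C$ branched only over $0$,
  so $h^{-1}f=qk$ for a homeomorphism $k$. For $t\in L$ we get
  $q(k(t))=t$, whence $k(t)=\pm t$, and the sign is constant by
  continuity. As $q(-z)=q(z)$, we may replace $k$ by $-k$ and assume that
  the sign is $+$. Then $k$ fixes $L$ pointwise, and so is trivial in $G$.
\end{proof}

\begin{lemma}\label{l:lift}
  We have $bq\simeq qb$ and $a^4q\simeq qa^2$.
\end{lemma}

\begin{proof}
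  The $q$-preimage of $[1,2]$ is $[1,2]\cup[-2,-1]$, so $b$ lifts to the
  product of the clockwise half twists about these two segments. The first
  is $b$. The second is supported in a disc which misses $P$, so it is
  trivial.

  Represent the Dehn twist $a^2$ by the map which equals
  $z\mapsto e^{2\pi i|z|}z$ on the annulus $1\le|z|\le2$, and the identity
  elsewhere. Since $q$ preserves moduli and doubles arguments,
  $qa^2=a^4q$.
\end{proof}

\section{Twisted rabbits}\label{se:tr}

\subsection{Two rules}
For $x,y\in\Z$, denote by $\cl xy$ the equivalence class of $a^xsa^yq$.

\begin{proposition}\label{pr:rules}
  For all $x,y\in\Z$ and $\eps\in\{-1,0,1\}$ we have
  \begin{align}
    \cl{x}{y+4}&=\cl{x+2}{y},\label{eq:carry}\\
    \cl{x}{\eps}&=\cl{\eps}{x}.\label{eq:swap}
  \end{align}
\end{proposition}

\begin{proof}
  By Lemma~\ref{l:lift}, $a^xsa^{y+4}q\simeq a^xsa^yqa^2$, which is
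  conjugate to $a^{x+2}sa^yq$. This is~\eqref{eq:carry}.

  By the same lemma, for $w\in G$ and $n\in\Z$ the map
  $wb^nq\simeq wqb^n$ is equivalent to $b^nwq$. Now~\eqref{eq:swap}
  follows, because Lemma~\ref{l:group} gives
  \begin{alignat*}{3}
    a^xs&=s\,b^x,&\qquad sa^x&=b^x\,s,&&\\
    a^xsa^\eps&=a^{x-\eps}\,b^{-\eps},&\qquad
    a^\eps sa^x&=b^{-\eps}\,a^{x-\eps}&\qquad&(\eps=\pm1).\qedhere
  \end{alignat*}
\end{proof}

\subsection{The rabbit, the corabbit and the airplane}
For each of the three polynomials, write the critical cycle as
$0\mapsto c_1\mapsto c_2\mapsto0$, so that $f(z)-c_1=z^2$. We shall draw a
counterclockwise triangle on these points, with first vertex $0$, and
identify it with the standard triangle by a homeomorphism of $\C$. The
polynomial then becomes an element of $\F$. The arc $L$ consists of the
first two sides, $a$ and $b$ are the half twists about these sides, and $r$
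sends each side to the next.

\begin{proposition}\label{pr:rabbit}
  We have $T^mf_R\in\cl0{2m+1}$ for all $m\in\Z$, and $f_C\in\cl0{-1}$.
\end{proposition}

\begin{proof}
  For the rabbit, $c_2/c_1=1+c\approx0.88+0.74i$ has argument
  $\omega\in(0,\pi/2)$. The Euclidean triangle $0,c_1,c_2$ is therefore
  counterclockwise, and we use it. Then $T=b^2$.

  The map $f_R$ sends the first side $[0,c_1]$ homeomorphically onto the
  second side $[c_1,c_2]$. As $z$ runs along the second side, $\arg z$
  increases strictly, by $\omega$ in total. Hence $f_R(z)$ runs from $c_2$
  to $0$ while $\arg(f_R(z)-c_1)$ increases strictly, by $2\omega<\pi$ in
  total. So $f_R$ is injective on $L$, and sliding points along the rays
  from $c_1$ straightens the image of the second side to the third side
  $[c_2,0]$, without moving $[c_1,c_2]$ or $0$.

  Thus $f_R(L)$ is isotopic to $r(L)$. Lemmas~\ref{l:arc}
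  and~\ref{l:group} give $f_R\simeq rq$ and
  \[T^mf_R\simeq b^{2m+1}sq\simeq sa^{2m+1}q.\]

  In particular $f_R$ is equivalent to $saq$. Conjugate this equivalence
  by the reflection $z\mapsto\bar z$. This changes $f_R$ to $f_C$ and $a$
  to $a^{-1}$, and leaves $s$ and $q$ unchanged. So $f_C$ is equivalent to
  $sa^{-1}q$.
\end{proof}

\begin{proposition}\label{pr:airplane}
  We have $f_A\in\cl x2$ for every odd $x$.
\end{proposition}

\begin{proof}
  Here $c_1\approx-1.75$ and $c_2\approx1.32$, so $c_1<0<c_2<|c_1|$. Use
  the triangle $0,c_2,c_1$ whose first and third sides are the real
  segments $[0,c_2]$ and $[c_1,0]$, and whose second side runs from $c_2$
  to $c_1$ in the upper half-plane with $|z|$ strictly increasing. Then
  $r^{-1}(L)$ is the real segment from $c_1$ through $0$ to $c_2$.

  The map $f_A$ sends the first side homeomorphically onto $[c_1,0]$. It
  sends the second side to a spiral from $0$ to $c_2$, which makes one
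  counterclockwise turn about $c_1$ at strictly increasing distance from
  $c_1$. So $f_A$ is injective on $L$, and $f_A(L)$ is the image of the
  segment $r^{-1}(L)$ under the left-handed Dehn twist in the annulus
  $|c_1|\le|z-c_1|\le c_2-c_1$. This annulus surrounds the third side, so
  the twist is $r^{-1}a^2r$. By Lemmas~\ref{l:arc} and~\ref{l:group},
  \[f_A\simeq r^{-1}a^2q\simeq a^{-1}sa^2q.\]

  Next, $a^2$ is supported in a thin disc around $[0,c_2]$. Its lift
  through $f_A$ is supported in two discs, around $[c_1,-c_2]$ and
  $[c_2,-c_1]$. Each contains only one marked point, so the lift is
  trivial and $a^2f_A\simeq f_A$. For odd $x$ we conclude that
  $f_A\simeq a^{x+1}f_A\simeq a^xsa^2q$.
\end{proof}

\subsection{The answer}

\begin{theorem}[Bartholdi--Nekrashevych]\label{th:main}
  Let $m\in\Z$ have the 4-adic expansion $\sum_{n\ge0}m_n4^n$, with
  $m_n\in\{0,1,2,3\}$. If some $m_n$ equals $1$ or $2$, then $T^mf_R$ is
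  equivalent to $f_A$. If none does, then $T^mf_R$ is equivalent to $f_R$
  when $m\ge0$, and to $f_C$ when $m<0$.
\end{theorem}

\begin{proof}
  Write $2m+1=4j+\eps$ with $\eps=\pm1$. By Proposition~\ref{pr:rabbit},
  the class of $T^mf_R$ is $\cl0{4j+\eps}$. Applying~\eqref{eq:carry}
  and~\eqref{eq:swap} in turn, we get
  \[\cl0{4j+\eps}=\cl{2j}{\eps}=\cl{\eps}{2j}=
    \begin{cases}
      \cl{j+\eps-1}{2}&\text{if $j$ is odd},\\
      \cl{j+\eps}{0}=\cl0{j+\eps}&\text{if $j$ is even}.
    \end{cases}\]

  Let $m=4k+m_0$. If $m_0$ is $1$ or $2$, then $j=2k+1$, and $T^mf_R$ is
  equivalent to $f_A$ by Proposition~\ref{pr:airplane}. If $m_0$ is $0$ or
  $3$, then $(j,\eps)$ is $(2k,1)$ or $(2k+2,-1)$. In both cases $j$ is
  even and $j+\eps=2k+1$, so $T^mf_R$ is equivalent to $T^kf_R$.

  We may thus delete the last digit of $m$ for as long as it is $0$ or
  $3$. If a digit $1$ or $2$ is present, we eventually reach it, and the
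  class is that of $f_A$. If not, then after finitely many deletions a
  non-negative $m$ becomes $0$ and a negative $m$ becomes $-1$. By
  Proposition~\ref{pr:rabbit}, the corresponding classes $\cl01$ and
  $\cl0{-1}$ are those of $f_R$ and $f_C$.
\end{proof}

For example, $m=1$ gives $\cl03=\cl2{-1}=\cl{-1}2$, the airplane, and
$m=-4$ gives $\cl0{-7}=\cl{-4}1=\cl1{-4}=\cl{-1}0=\cl0{-1}$, the corabbit.

\end{document}
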